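\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BX}{\hat{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TX}{\hat{\T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\QX}{\hat{\Q}}
\newcommand{\Id}{\mathcal{I}_n}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\Y}[1]{Y_{\pair{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A Short Proof of Malkin's Theorems on Sherali-Adams Relaxations\\ of Graph Isomorphism Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Malkin proved that the $k$th Sherali-Adams relaxation of Tinhofer's polytope detects non-isomorphism and asymmetry exactly when a $k$-dimensional vertex classification algorithm does.
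He also proved that the $(k+1)$st relaxation of a quadratic formulation matches the $k$-dimensional Weisfeiler-Lehman algorithm.
We give one short, self-contained proof of both theorems, in the strong form that identifies the vanishing variables of the lifted polytope for arbitrary initial partitions.
One direction comes from a sum of squares.
The other comes from the fact that a symmetric matrix commutes with the orthogonal projection onto an invariant subspace.
The proof uses no pebble games, counting logic or structure theory of doubly stochastic matrices.
\end{abstract}

\section{Introduction}

The lift-and-project method of Sherali and Adams \cite{SA} turns a $0/1$ program into a sequence of ever tighter linear programs.
For graph isomorphism, the strength of every program in this sequence is known exactly.
Tinhofer \cite{Tinhofer} showed that the first one is as strong as classic vertex classification, also called color refinement.
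Atserias and Maneva \cite{AM} and, independently, Malkin \cite{Malkin} showed that the later ones interleave with the Weisfeiler-Lehman algorithms.
Malkin also found an algorithm that matches each level of the hierarchy, and a second hierarchy whose levels match the Weisfeiler-Lehman algorithms.

These correspondences have been revisited several times.
Grohe and Otto \cite{GO} gave a simplified account in terms of pebble games and proved that the interleaving is strict.
Berkholz and Grohe \cite{BG} gave a short game argument for the equations of the second hierarchy.
Grohe, Rattan and Seppelt \cite{GRS} approached such equations through homomorphism counts, and B\"oker \cite{Boker} extended the theory to graphons.

In this paper, we prove Malkin's two theorems together, directly from the definitions of the algorithms and the polytopes.

\subsection{Background}

Let $G$ and $H$ be simple undirected graphs on $V=\{1,\dots,n\}$, with adjacency matrices $A_G$ and $A_H$.
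Let $B$ be the Birkhoff polytope of doubly stochastic $n\times n$ matrices, and let $\Id$ be the identity matrix.
The isomorphisms from $G$ to $H$ are the integer points of each of the sets\footnote{We orient $X$ as in the lifted equations of \cite{Malkin}. The transposed convention $XA_G=A_HX$ gives the same Theorem \ref{thm:VC}.}
\begin{align*}
\T_{G,H}&=\{X\in B: A_GX=XA_H\},\\
\Q_{G,H}&=\{X\in B: X_{ab}X_{a'b'}=0\text{ whenever }(A_G)_{aa'}\ne(A_H)_{bb'}\}.
\end{align*}

The $k$th Sherali-Adams system of either set is formed as follows.
Multiply each defining equation by every monomial of degree at most $k-1$, and require every product of at most $k$ factors $X_{ab}$ or $1-X_{ab}$ to be non-negative.
Then reduce by $X_{ab}^2=X_{ab}$ and replace $\prod_{(a,b)\in I}X_{ab}$ by a variable $Y_I$, with $Y_\emptyset=1$.
This gives the lifted polytopes $\TX^k_{G,H}$ and $\QX^k_{G,H}$.
Their projections to the coordinates $X_{ab}=Y_{\{(a,b)\}}$ are $\T^k_{G,H}$ and $\Q^k_{G,H}$, written $\T^k_G$ and $\Q^k_G$ when $H=G$.
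For tuples $u,v\in V^\ell$, we put $\pair{u,v}=\{(u_1,v_1),\dots,(u_\ell,v_\ell)\}$.

We consider the $k$-dimensional vertex classification algorithm of \cite{Malkin} ($k$-dim C-V-C) and the $k$-dimensional Weisfeiler-Lehman algorithm \cite{WL,CFI} ($k$-dim W-L), both defined in Section \ref{sec:alg}.
Each refines an initial coloring $c_0$ of the $k$-tuples of $G$ and $H$ to a final coloring $c$.
The coloring $c_0$ is constant unless stated otherwise.
A coloring is \emph{balanced} if every color occurs equally often in $G$ and in $H$.
The algorithm reports that the graphs are \emph{not isomorphic} if $c$ is not balanced.
When $H=G$, it reports that $G$ is \emph{asymmetric} if $c$ gives distinct colors to all $k$-tuples of $G$.

\subsection{Our Contribution}

We give a short proof of the following results.

\begin{theorem}[Malkin]\label{thm:VC}
For $k\ge1$, the $k$-dim C-V-C algorithm reports that $G$ is asymmetric exactly when $\T^k_G=\{\Id\}$, and that $G$ and $H$ are not isomorphic exactly when $\T^k_{G,H}=\emptyset$.
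\end{theorem}

\begin{theorem}[Malkin]\label{thm:WL}
For $k\ge2$, the $k$-dim W-L algorithm reports that $G$ is asymmetric exactly when $\Q^{k+1}_G=\{\Id\}$, and that $G$ and $H$ are not isomorphic exactly when $\Q^{k+1}_{G,H}=\emptyset$.
\end{theorem}

To treat both at once, we fix a level $K$ and a lifted polytope $P$:
\[
\begin{array}{llll}
\text{C-V-C case:}& k\ge1,& K=k,& P=\TX^K_{G,H};\\[2pt]
\text{W-L case:}& k\ge2,& K=k+1,& P=\QX^K_{G,H}.
\end{array}
\]
Let $h$ be a function on the $\ell$-tuples of the two graphs.
A point $Y$ \emph{respects} $h$ if $h(u)=h(v)$ whenever $u$ is a tuple of $G$, $v$ is a tuple of $H$ and $\Y{u,v}>0$.
The \emph{partition polytope} $P(c_0)$ consists of the points of $P$ that respect $c_0$.
The next statement is the strong form of the correspondence, as in \cite[Section 4]{Malkin}.
Theorems \ref{thm:VC} and \ref{thm:WL} are its last two parts for constant $c_0$.

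\begin{theorem}\label{thm:main}
In either case, let $c_0$ be any initial coloring and let $c$ be the final coloring.
\begin{enumerate}
\item For $k$-tuples $u$ of $G$ and $v$ of $H$, we have $c(u)=c(v)$ if and only if $\Y{u,v}>0$ for some $Y\in P(c_0)$.
\item The polytope $P(c_0)$ is non-empty if and only if $c$ is balanced.
\item Suppose that $H=G$ and that $c_0$ is the same on both graphs. Then $P(c_0)$ projects onto $\{\Id\}$ if and only if $c$ gives distinct colors to all $k$-tuples of $G$.
\end{enumerate}
\end{theorem}

Along the way, we recover Malkin's inclusions $\Q^{k+1}_{G,H}\subseteq\T^k_{G,H}\subseteq\Q^k_{G,H}$ (Lemma \ref{lem:sandwich}).
For every $k\ge2$, Cai, F\"urer and Immerman \cite{CFI} constructed non-isomorphic graphs of the same order $O(k)$ that the $k$-dim W-L algorithm does not distinguish.
For these graphs $\Q^{k+1}_{G,H}$, and hence $\T^k_{G,H}$, is non-empty.
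So his lower bound follows as well.

\begin{corollary}
In the worst case, the Sherali-Adams relaxations of $\T_{G,H}$ and of $\Q_{G,H}$ reach the integer hull only at level $\Omega(n)$.
\end{corollary}

The proof of Theorem \ref{thm:main} relies on no cited result.
It simplifies the proofs in \cite{Malkin,GO,BG} at three points.
\begin{itemize}
\item \emph{From points to colors.}
Malkin uses an induction on neighbor counts, Grohe and Otto decompose non-negative matrices into irreducible blocks, and Berkholz and Grohe use Hall's theorem.
Here the single identity \eqref{eq:squares} serves both hierarchies.
\item \emph{From colors to points.}
Our feasible point is the uniform one used in those papers.
We do not verify its equations by counting tuples.
We read the point off orthogonal projections, and all the equations follow from the fact that these commute with two symmetric matrices.
\item \emph{From dimension $k$ to level $k+1$.}
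Malkin introduces a third algorithm and translates partitions between dimensions in both directions.
The papers \cite{GO,BG} work with games and quote \cite{CFI,Hella} for the link to the W-L algorithm.
Here this step is the last few lines of Lemmas \ref{lem:extend} and \ref{lem:sound}.
\end{itemize}

The ingredients have precedents.
Identity \eqref{eq:squares} is the usual quadratic form of a graph Laplacian, and the fact we draw from it is a form of \cite[Lemma 1]{Tinhofer}.
The commuting projection is standard for equitable partitions \cite{Godsil}.
Operators acting on one coordinate of a tuple, and their connection with marginals, appear in \cite{GRS,Boker}.
Reducing level $k$ to level one on a structure of tuples is also the method of \cite{BBD}.
Definition \ref{def:sim} is a symmetric version, for all tuple lengths, of the map $\nu$ in \cite{Malkin}.
Our contribution is the way these are combined, which makes the rest of the machinery unnecessary.

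Section \ref{sec:alg} treats the algorithms and Section \ref{sec:SA} the relaxations.
Section \ref{sec:comp} proves Theorem \ref{thm:main}.
The appendix checks that our colorings give the same answers as the ordered partitions of \cite{Malkin}.

\section{Combinatorial Algorithms}\label{sec:alg}

In this section, we define the two algorithms and prove the two facts about them that we need.

Let $\Omega_\ell$ be the disjoint union of two copies of $V^\ell$, the $\ell$-tuples of $G$ and those of $H$.
Operations on a tuple keep it in its own graph, and adjacency refers to that graph.
Write $[\ell]=\{1,\dots,\ell\}$.
For $u\in\Omega_\ell$ and $f:[m]\to[\ell]$, let $u\circ f=(u_{f(1)},\dots,u_{f(m)})$.
Let $\phi_i(u,w)$ be $u$ with its $i$th entry replaced by $w\in V$.
The \emph{type} of $u$ says which pairs of positions hold equal vertices and which hold adjacent vertices.

\subsection{The C-V-C and W-L Algorithms}

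Fix a set $\Sigma$ of generators of the symmetric group on $[k]$.

\begin{definition}
Given a coloring $c$ of $\Omega_k$, the \emph{record} of $u\in\Omega_k$ consists of $c(u)$, the type of $u$, the list $(c(u\circ\sigma))_{\sigma\in\Sigma}$, and the following data.
\begin{itemize}
\item C-V-C case: for each $i\in[k]$ and each color $t$, the number of $w\in V$ with $c(\phi_i(u,w))=t$ that are adjacent to $u_i$, and the number that are not.
\item W-L case: the multiset of the lists $\big(c(\phi_1(u,w)),\dots,c(\phi_k(u,w))\big)$ for $w\in V$.
\end{itemize}
The coloring is \emph{stable} if tuples of equal color have equal records.
\end{definition}

Starting from $c_0$, the algorithm takes $c_{r+1}(u)$ to be the record of $u$ under $c_r$.
Each coloring refines the previous one, so a stable coloring is reached.
This is the final coloring, and from now on $c$ denotes it.

By stability, if $c(u)=c(v)$, then there are bijections $\psi_1,\dots,\psi_k:V\to V$ with
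\begin{equation}\label{eq:stable}
c(\phi_i(u,w))=c(\phi_i(v,\psi_i(w)))\qquad\text{for all }i\in[k]\text{ and }w\in V.
\end{equation}
In the C-V-C case, we can choose $\psi_i$ to map the neighbors of $u_i$ onto those of $v_i$.
In the W-L case, we can choose $\psi_1=\dots=\psi_k$.

\begin{lemma}\label{lem:subst}
If $c(u)=c(v)$, then $c(u\circ f)=c(v\circ f)$ for every map $f:[k]\to[k]$.
\end{lemma}
\begin{proof}
The maps $f$ for which this holds for all $u,v$ are closed under composition.
They include $\Sigma$, and hence all permutations.
They also include the map $e_{ij}$, $i\ne j$, that sends $i$ to $j$ and fixes everything else.
Indeed, take $w=u_j$ in \eqref{eq:stable}.
The two tuples there have the same type, so $\psi_i(u_j)=v_j$, and they are $u\circ e_{ij}$ and $v\circ e_{ij}$.

These maps generate all others: if $f(i)=f(j)$ with $i\ne j$, then $f=f'\circ e_{ij}$, where $f'$ is the map with larger image obtained by sending $i$ to a value that $f$ misses.
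\end{proof}

\subsection{Tuples of Other Lengths}

\begin{definition}\label{def:sim}
For $u,v\in\Omega_\ell$, write $u\sim v$ if $c(u\circ f)=c(v\circ f)$ for every map $f:[k]\to[\ell]$.
\end{definition}

This is an equivalence relation, and $u\sim v$ clearly implies $u\circ g\sim v\circ g$ for every $g:[m]\to[\ell]$.
On $\Omega_k$ its classes are the color classes, by Lemma \ref{lem:subst}.
Equivalent tuples of length $\ell\le K$ have the same type, since if $\ell\ge2$ then $k\ge2$, and any two positions lie in the image of some $f$.

\begin{lemma}\label{lem:extend}
Let $1\le\ell\le K$, and let $u\sim v$ in $\Omega_\ell$.
There is a bijection $\psi:V\to V$ with $\phi_\ell(u,w)\sim\phi_\ell(v,\psi(w))$ for all $w\in V$.
In the C-V-C case, it can be chosen to map the neighbors of $u_\ell$ onto those of $v_\ell$.
\end{lemma}
\begin{proof}
Bring $u$ and $v$ to length $k$ by repeating the last entry if $\ell<k$, or deleting it if $\ell=k+1$.
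The resulting tuples $u',v'$ have the same color.
Let $\psi_1,\dots,\psi_k$ be their bijections from \eqref{eq:stable}.

If $\ell\le k$, take $\psi=\psi_\ell$.
Then $\phi_\ell(u',w)\sim\phi_\ell(v',\psi(w))$, and we restrict to the first $\ell$ entries.

If $\ell=k+1$, we are in the W-L case and take $\psi=\psi_1=\dots=\psi_k$.
Any $f:[k]\to[k+1]$ misses some index $i$.
So $(u',w)\circ f$ and $(v',\psi(w))\circ f$ arise, through one and the same map $[k]\to[k]$, from $u'$ and $v'$ if $i=k+1$, and from $\phi_i(u',w)$ and $\phi_i(v',\psi(w))$ otherwise.
By Lemma \ref{lem:subst}, they have the same color.
\end{proof}

\section{Sherali-Adams Relaxations}\label{sec:SA}

In this section, we write out the lifted polytopes and express their equations as commutation relations.
Here $k\ge1$ is an arbitrary level.

\subsection{The Lifted Polytopes}

For $I\subseteq V^2$ with $|I|<k$, the \emph{slice} $Y^I$ is the $n\times n$ matrix with entries $Y^I_{ab}=Y_{I\cup\{(a,b)\}}$.
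The lifted Birkhoff polytope is
\[
\BX^k=\{Y\ge0:\ Y_\emptyset=1,\text{ and every row and column of }Y^I\text{ sums to }Y_I\text{ for all }|I|<k\}.
\]
The inequalities involving factors $1-X_{ab}$ are implied.
Indeed, the lifted row equations let us replace these factors, one at a time, by $\sum_{b'\ne b}X_{ab'}$, which leaves a sum of monomials.

Every $Y\in\BX^k$ has two simple properties.
First, no entry of $Y^I$ exceeds $Y_I$, so
\begin{equation}\label{eq:mono}
Y_I\ge Y_{I'}\qquad\text{whenever }I\subseteq I'.
\end{equation}
Second, if $(a,b)\in I$, then $Y^I_{ab}=Y_I$, so the other entries in row $a$ and column $b$ of $Y^I$ vanish.
Thus $Y$ is supported on partial bijections.

Lifting the remaining equations of $\T_{G,H}$ and $\Q_{G,H}$ now gives
\begin{align*}
\TX^k_{G,H}&=\{Y\in\BX^k: A_GY^I=Y^IA_H\text{ for all }|I|<k\},\\
\QX^k_{G,H}&=\{Y\in\BX^k: Y\text{ respects the types of $k$-tuples}\}.
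\end{align*}
The quadratic equations also set some variables with $|I|=k+1$ to zero.
These occur in no other constraint, and we discard them as in \cite{Malkin}.

\subsection{Matrix Form}

For $i\in[\ell]$, define operators $J_i$ and $A_i$ on real functions $h$ on $\Omega_\ell$ by
\[
(J_ih)(u)=\sum_{w\in V}h(\phi_i(u,w)),\qquad
(A_ih)(u)=\sum_{w\text{ adjacent to }u_i}h(\phi_i(u,w)).
\]
Their matrices are symmetric and block diagonal, with one block for each graph.

Let $\ell\le k$, and let $Z$ be any matrix indexed by $\Omega_\ell$ such that $Z_{uv}=\Y{u,v}$ for all tuples $u$ of $G$ and $v$ of $H$.
For such $u$ and $v$, put $I=\{(u_j,v_j):j\ne i\}$.
Directly from the definitions,
\begin{equation}\label{eq:comm}
\begin{aligned}
(J_iZ-ZJ_i)_{uv}&=(JY^I-Y^IJ)_{u_iv_i},\\
(A_iZ-ZA_i)_{uv}&=(A_GY^I-Y^IA_H)_{u_iv_i},
\end{aligned}
\end{equation}
where $J$ is the $n\times n$ matrix of ones.
These identities hold for every vector $Y$, feasible or not.
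Note that $JY^I=Y^IJ$ says exactly that all row and column sums of $Y^I$ are equal.

\begin{lemma}\label{lem:respect}
Let $Y\in\BX^k$ respect $h:\Omega_\ell\to\R$, where $\ell\le k$, and let $i\in[\ell]$.
Then $Y$ respects $J_ih$.
If $Y\in\TX^k_{G,H}$, then $Y$ also respects $A_ih$.
\end{lemma}
\begin{proof}
Put $Z_{uv}=Z_{vu}=\Y{u,v}$ for tuples $u$ of $G$ and $v$ of $H$, and let all other entries of $Z$ be zero.
Summing out one coordinate at a time gives
\begin{equation}\label{eq:stoch}
\sum_{v\in V^\ell}\Y{u,v}=1\quad\text{for all }u,\qquad \sum_{u\in V^\ell}\Y{u,v}=1\quad\text{for all }v.
\end{equation}
So $Z$ is symmetric and stochastic, and $Zh=h$ because $Y$ respects $h$.
Let $M$ be $J_i$ or $A_i$, as appropriate.
By \eqref{eq:comm} and symmetry, $MZ=ZM$.
Hence $g=Mh$ satisfies $Zg=g$, and
\begin{equation}\label{eq:squares}
\sum_{u,v\in\Omega_\ell}Z_{uv}\big(g(u)-g(v)\big)^2=2\,g^T(g-Zg)=0.
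\end{equation}
Therefore $g(u)=g(v)$ whenever $Z_{uv}>0$.
\end{proof}

\subsection{Comparison of Polyhedra}

\begin{lemma}\label{lem:sandwich}
We have $\TX^k_{G,H}\subseteq\QX^k_{G,H}$ and $\Q^{k+1}_{G,H}\subseteq\T^k_{G,H}$.
\end{lemma}
\begin{proof}
For $i\ne j$, let $h$ be the indicator function of $u_i=u_j$ on $\Omega_k$.
A point of $\TX^k_{G,H}$ respects $h$, since it is supported on partial bijections.
By Lemma \ref{lem:respect}, it respects $A_ih$, which indicates that $u_i$ and $u_j$ are adjacent.
So it respects types.

The second inclusion is not needed for Theorem \ref{thm:main}, and we use Malkin's calculation.
For $Y\in\QX^{k+1}_{G,H}$ and $|I|<k$,
\[
(A_GY^I)_{ab}=\sum_{a',b'}(A_G)_{aa'}Y_{I\cup\{(a',b),(a,b')\}}
=\sum_{a',b'}(A_H)_{b'b}Y_{I\cup\{(a',b),(a,b')\}}=(Y^IA_H)_{ab}.\qedhere
\]
\end{proof}

\section{Comparison of Combinatorial and Polyhedral Approaches}\label{sec:comp}

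In this section, we prove Theorem \ref{thm:main}, with one lemma for each direction.

\subsection{From Points to Colors}

\begin{lemma}\label{lem:sound}
Every $Y\in P(c_0)$ respects $c$.
\end{lemma}
\begin{proof}
We assume that $Y$ respects $c_r$ and show that it respects every part of the record under $c_r$.
It respects types because $P\subseteq\QX^K_{G,H}$.
It respects $u\mapsto c_r(u\circ\sigma)$ because $\pair{u\circ\sigma,v\circ\sigma}=\pair{u,v}$.

In the C-V-C case, the rest of the record consists of the numbers $(A_ih)(u)$ and $(J_ih-A_ih)(u)$, where $h$ is the indicator function of a class of $c_r$.
Lemma \ref{lem:respect} shows that $Y$ respects them.

In the W-L case, fix a list $t$ of $k$ colors.
Let $h$ be the indicator function of those $(u,w)\in\Omega_{k+1}$ with $\big(c_r(\phi_i(u,w))\big)_{i\in[k]}=t$.
By \eqref{eq:mono}, $Y$ respects $h$, so by Lemma \ref{lem:respect} it respects $J_{k+1}h$.
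The multiplicity of $t$ in the record of $u$ is $(J_{k+1}h)(u,u_k)$.
Since $\pair{(u,u_k),(v,v_k)}=\pair{u,v}$, the point $Y$ respects this multiplicity.
\end{proof}

\subsection{From Colors to Points}

\begin{lemma}\label{lem:complete}
Suppose that some color of $c$ occurs in both graphs.
Then there is $Y\in P(c_0)$ such that, for all $k$-tuples $u$ of $G$ and $v$ of $H$, we have $\Y{u,v}>0$ exactly when $c(u)=c(v)$.
\end{lemma}
\begin{proof}
For $1\le\ell\le K$, let $\Pi^\ell$ be the orthogonal projection onto the space of functions on $\Omega_\ell$ that are constant on the classes of $\sim$.
Its entry $\Pi^\ell_{uv}$ is $1/|C|$ if $u$ and $v$ lie in the same class $C$, and $0$ otherwise.
For $\ell$-tuples $u$ of $G$ and $v$ of $H$, define
\[
\Y{u,v}=\Pi^\ell_{uv}.
\]

First, this is well defined.
If $\pair{u,v}=\pair{u',v'}$, then $(u',v')=(u\circ f,v\circ f)$ and $(u,v)=(u'\circ g,v'\circ g)$ for some maps $f,g$.
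So $u\sim v$ if and only if $u'\sim v'$.
Moreover, $x\mapsto x\circ f$ maps the class of $u$ into that of $u'$.
It is injective there, since $x$ has the type of $u$ and thus satisfies $x\circ f\circ g=x$.
By symmetry, the two classes have equal size.
Hence $Y_I$ is defined for $1\le|I|\le K$.
The vector $Y$ is non-negative, respects types, and has the stated support, so it also respects $c_0$.

Next, let $M=J_\ell$, or in the C-V-C case let $M$ be either $J_\ell$ or $A_\ell$.
By Lemma \ref{lem:extend}, $M$ maps the range of $\Pi^\ell$ into itself, that is,
\[
M\Pi^\ell=\Pi^\ell M\Pi^\ell.
\]
The right side is symmetric, so $M\Pi^\ell=\Pi^\ell M$.
Given $I$ with $|I|<K$, apply \eqref{eq:comm} with $i=\ell=|I|+1$ and $Z=\Pi^\ell$.
It shows that all row and column sums of $Y^I$ are equal, and in the C-V-C case that $A_GY^I=Y^IA_H$.

Lastly, we identify the common sum.
If $I$ contains a pair $(a,b)$, then row $a$ of $Y^I$ vanishes outside column $b$, because $Y$ respects types.
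So the sum is $Y^I_{ab}=Y_I$.
For $I=\emptyset$, we define $Y_\emptyset$ to be the sum.
It is positive: by hypothesis some tuple $u$ of $G$ is equivalent to a tuple $v$ of $H$, and then $(u_1)\sim(v_1)$.
Dividing $Y$ by $Y_\emptyset$ gives the required point.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Part 1 follows from Lemmas \ref{lem:sound} and \ref{lem:complete}.

For part 2, if $c$ is balanced, then $P(c_0)\ne\emptyset$ by Lemma \ref{lem:complete}.
Conversely, let $Y\in P(c_0)$, and let $C_G$ and $C_H$ be the sets of tuples of a given color in the two graphs.
By \eqref{eq:stoch} and Lemma \ref{lem:sound},
\[
|C_G|=\sum_{u\in C_G}\sum_{v\in C_H}\Y{u,v}=|C_H|.
\]

For part 3, the coloring $c$ is the same on both graphs, so $P(c_0)\ne\emptyset$ by part 2.
If all tuples of $G$ have distinct colors, apply part 1 to $(a,\dots,a)$ and $(b,\dots,b)$.
It gives $Y_{\{(a,b)\}}=0$ for all $a\ne b$ and $Y\in P(c_0)$, so every such $Y$ projects to $\Id$.
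If instead $c(u)=c(v)$ with $u_i\ne v_i$ for some $i$, then part 1 and \eqref{eq:mono} give a point with $Y_{\{(u_i,v_i)\}}\ge\Y{u,v}>0$.
This point does not project to $\Id$. \qed

\section{Appendix}

In this appendix, we reconcile two conventions for running the algorithms.

We have refined the two graphs together.
For $H=G$ with equal initial colorings, this just performs the automorphism algorithm of \cite{Malkin} on each copy.
The isomorphism algorithm of \cite{Malkin} refines the graphs separately.
It starts from ordered partitions whose corresponding cells have equal sizes, and uses cell numbers as colors.
In each round, it sorts the records occurring in a graph in a fixed order, with the old cell number as first key, and numbers the new cells by rank.
At the end, it tests whether cells with the same number have the same size and the same record.
This test succeeds if and only if our coloring $c$ is balanced.

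Indeed, if $c$ is balanced, then so is every $c_r$.
By induction on the rounds, the same records occur in both graphs and receive the same ranks.
So the separate runs reproduce the joint run, and the test succeeds.

Conversely, if the test succeeds, then the final cell numbers form a balanced stable coloring $d$ of $\Omega_k$.
It refines $c_0$, because cells are only split in place, and both the initial and the final cell sizes agree in the two graphs.
Records under a finer coloring determine records under a coarser one, so a stable coloring that refines $c_r$ also refines $c_{r+1}$.
Thus $d$ refines $c$, and $c$ is balanced.

\begin{thebibliography}{99}

\bibitem{AM}
A.~Atserias and E.~Maneva, \emph{Sherali--Adams relaxations and indistinguishability in counting logics}, SIAM J. Comput. \textbf{42} (2013), 112--137.

\bibitem{BBD}
L.~Barto, S.~Butti, and V.~Dalmau, \emph{The Sherali-Adams and Weisfeiler-Leman hierarchies in (promise valued) constraint satisfaction problems}, arXiv:2401.16998.

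\bibitem{BG}
C.~Berkholz and M.~Grohe, \emph{Limitations of algebraic approaches to graph isomorphism testing}, Proc. ICALP 2015; arXiv:1502.05912.

\bibitem{Boker}
J.~B\"oker, \emph{Weisfeiler-Leman indistinguishability of graphons}, arXiv:2112.09001.

\bibitem{CFI}
J.-Y.~Cai, M.~F\"urer, and N.~Immerman, \emph{An optimal lower bound on the number of variables for graph identification}, Combinatorica \textbf{12} (1992), 389--410.

\bibitem{Godsil}
C.~D.~Godsil, \emph{Compact graphs and equitable partitions}, Linear Algebra Appl. \textbf{255} (1997), 259--266.

\bibitem{GO}
M.~Grohe and M.~Otto, \emph{Pebble games and linear equations}, J. Symb. Log. \textbf{80} (2015), 797--844; arXiv:1204.1990.

\bibitem{GRS}
M.~Grohe, G.~Rattan, and T.~Seppelt, \emph{Homomorphism tensors and linear equations}, Adv. Comb. (2025), Paper No.~4; arXiv:2111.11313.

\bibitem{Hella}
L.~Hella, \emph{Logical hierarchies in PTIME}, Inform. and Comput. \textbf{129} (1996), 1--19.

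\bibitem{Malkin}
P.~N.~Malkin, \emph{Sherali--Adams relaxations of graph isomorphism polytopes}, Discrete Optim. \textbf{12} (2014), 73--97; arXiv:1107.0632.

\bibitem{SA}
H.~D.~Sherali and W.~P.~Adams, \emph{A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems}, SIAM J. Discrete Math. \textbf{3} (1990), 411--430.

\bibitem{Tinhofer}
G.~Tinhofer, \emph{Graph isomorphism and theorems of Birkhoff type}, Computing \textbf{36} (1986), 285--300.

\bibitem{WL}
B.~Weisfeiler and A.~A.~Lehman, \emph{A reduction of a graph to a canonical form and an algebra arising during this reduction} (Russian), Nauchno-Technicheskaya Informatsia, Ser.~2 (1968), no.~9, 12--16.

\end{thebibliography}

\end{document}
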